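\documentclass[a4paper]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{natbib}
\usepackage{geometry}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\set}[1]{\{#1\}}
\newcommand{\best}{\textnormal{best}}
\newcommand{\worst}{\textnormal{worst}}

\title{A short proof of dictatorship for consular election rules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A consular election rule takes the voters' rankings of the alternatives and returns a committee of two. Ianovski and Wilson proved that a rule of this kind which neither optimists nor pessimists can manipulate must either split into two separate single-winner elections, or always give one voter the best committee in its range. Their proof constructs a linked domain of preferences over committees and applies a theorem of Aswal, Chatterji and Sen. We give a short proof from the definitions, using no other impossibility theorem. If the rule does not split, every committee in its range is a side of a triangle of such committees, and a single Condorcet profile on that triangle produces the dictator.
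\end{abstract}

\maketitle

\section{Introduction}

\begin{flushright}
{\slshape There is no trust between partners in rule, and no power will endure a colleague.}\\ \medskip
--- Lucan, Pharsalia. Book I.
\end{flushright}

By the theorem of \citet{Gibbard1973} and \citet{Satterthwaite1975}, a strategy-proof election with one winner and three or more possible outcomes has a dictator. \citet{Duggan2000} obtained a counterpart for elections that return a set of winners, which \citet{Taylor2002} phrased in terms of optimists, who judge a set by its best member, and pessimists, who judge it by its worst. That result needs each alternative to be able to win alone, so it is silent about elections that must fill two seats.

\citet{IW2016} named these \emph{consular} election rules and settled their case. Such a rule can escape dictatorship by dividing the alternatives into two pools and holding a separate election in each. Their main theorem says that this is the only escape: any other rule that is strategy-proof for optimists and pessimists always elects one fixed voter's favourite among the committees in its range. The range need not contain all pairs.

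Their proof, the only one we know of, has three stages. It derives monotonicity through a series of case analyses. It then studies the range as a graph, and shows that every voter has a favourite edge. Finally, following \citet{Ozyurt2008} and \citet{Reffgen2011}, it extends the ballots to orders over committees, checks that the resulting domain is \emph{linked}, and applies the generalisation of the Gibbard-Satterthwaite theorem due to \citet{Aswal2003}. Ianovski and Wilson mention that a direct proof is possible, but regard this route as the shorter one.

Two general characterisations also lie close by. \citet{Gibbard1977} treats rules that return a lottery, such as a coin toss between two winners, and \citet{BMN2005} treat the choice from a restricted family of sets under additive or separable preferences. To start from either of them, however, would be to trade one substantial theorem for another.

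\subsection{Our contribution}

We prove the theorem of Ianovski and Wilson (Theorem~\ref{thm:main}) from the definitions alone. We need no linear order over committees, no linked domains, no induction on the number of voters, and no appeal to the Gibbard-Satterthwaite theorem. The existence of the dictator's favourite committee comes out of the last line of the proof. The original assumption that every alternative is sometimes elected is never used.

The main step is Lemma~\ref{lem:force}: when one side of a triangle in the range is elected, the voters who prefer a given winner to the third vertex can impose that side, however the others rank all the alternatives. Two voters cannot impose different committees, so conclusions reached on separate triangles agree automatically. Nothing has to be propagated through the range, which is what linkedness was needed for.

Several ingredients are borrowed, although we prove them all. The range graph, the monotonicity of consular rules and, for weakly viable rules, the statement of Lemma~\ref{lem:triangle} are due to \citet{IW2016}. Our proof of Lemma~\ref{lem:swap} adapts the argument of \citet{Gibbard1977} that strategy-proof lottery rules are localised and non-perverse. Working from monotonicity and a Pareto property is standard for single winners \citep{Muller1977}. Splitting a minimal decisive coalition with a Condorcet cycle is the device of \citet{Arrow1963}; see \citet{Ninjbat2018} for a proof of the Gibbard-Satterthwaite theorem by shrinking decisive coalitions.

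\section{Preliminaries}

Fix a finite nonempty set $V$ of voters and a finite set $A$ of alternatives.

\begin{definition}
A \emph{profile} $P$ assigns to each voter $i$ a \emph{ballot} $P_i$, which is a linear order on $A$, also written $\succeq_i$. Its restriction to $B\subseteq A$ is $P|B$. A \emph{consular election rule} $F$ assigns to each profile a two-element set $F(P)\subseteq A$. The members of $F(P)$ are the \emph{winners} at $P$, and the other alternatives are the \emph{losers}.
\end{definition}

We display a ballot by listing the alternatives from best to worst.

\begin{definition}
Let $\best(P_i,W)$ and $\worst(P_i,W)$ be the highest and lowest members of a pair $W$ on the ballot $P_i$. Write
\begin{align*}
W\succeq_i^O W' &\quad\text{if}\quad \best(P_i,W)\succeq_i\best(P_i,W'),\\
W\succeq_i^P W' &\quad\text{if}\quad \worst(P_i,W)\succeq_i\worst(P_i,W').
\end{align*}
The rule $F$ is \emph{strategy-proof for optimists} (SPO) if $F(P)\succeq_i^O F(Q)$ whenever $Q$ differs from $P$ only in the ballot of $i$. It is \emph{strategy-proof for pessimists} (SPP) if the same holds for $\succeq_i^P$.
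\end{definition}

\begin{definition}
The rule $F$ is \emph{reducible} if there are a partition $A=B\uplus C$ and functions $G$ and $H$, with values in $B$ and $C$ respectively, such that $F(P)=\set{G(P|B),H(P|C)}$ for all $P$. Otherwise it is \emph{irreducible}.
\end{definition}

\begin{definition}
The \emph{range graph} of $F$ has the alternatives as its vertices and the pairs $F(P)$ as its edges. A voter $d$ is a \emph{range dictator} if, for every profile $P$ and every edge $W$, both $F(P)\succeq_d^O W$ and $F(P)\succeq_d^P W$.
\end{definition}

A pair is determined by its best and worst members, so at most one edge can be maximal in both orders. This is the voter's \emph{favourite committee}. Ianovski and Wilson call $F$ \emph{weakly viable} if the range graph has no isolated vertex; we do not assume this.

From now on $F$ is a consular election rule satisfying SPO and SPP, and the words edge, neighbour and triangle refer to its range graph.

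\section{Monotonicity}

We begin with the smallest possible change to a profile.

\begin{lemma}\label{lem:swap}
Let $Q$ arise from $P$ when voter $i$ swaps $x$ with the alternative $y$ directly below it. Then either $F(Q)=F(P)$, or $F(Q)$ is obtained from $F(P)$ by replacing $x$ with $y$.
\end{lemma}
\begin{proof}
Let $U$ be a top segment of $P_i$, possibly empty. If $F(Q)$ meets $U$ then so does $F(P)$, by SPO. If $F(Q)$ lies inside $U$ then so does $F(P)$, by SPP. Hence
\begin{equation}\label{eq:count}
|F(P)\cap U|\geq|F(Q)\cap U|.
\end{equation}
Unless $U$ ends at $x$, it is also a top segment of $Q_i$, and then by symmetry \eqref{eq:count} is an equality.

Now compare the segment ending at an alternative $z$ with the segment ending just above $z$. For $z\neq x,y$ we have two equalities, so $z\in F(P)$ if and only if $z\in F(Q)$. For $z=x$ we find that $x\in F(Q)$ implies $x\in F(P)$. As the two committees have the same size, the only possible change is that $y$ replaces $x$.
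\end{proof}

\begin{definition}
We say that $y$ \emph{overtakes} $x$ from $P$ to $Q$ if some voter ranks $y$ below $x$ in $P$ and above $x$ in $Q$.
\end{definition}

\begin{corollary}[Monotonicity]\label{cor:mono}
For any profiles $P$ and $Q$, one can pass from $F(P)$ to $F(Q)$ through a sequence of edges, at each step replacing one member with an alternative that overtakes it from $P$ to $Q$. In particular:
\begin{enumerate}
\item[(a)] A winner at $P$ that nothing overtakes is a winner at $Q$.
\item[(b)] If $F(P)\subseteq T$ and nothing outside $T$ overtakes a member of $T$, then $F(Q)\subseteq T$.
\item[(c)] If no loser at $P$ overtakes a winner at $P$, then $F(Q)=F(P)$.
\end{enumerate}
\end{corollary}
\begin{proof}
Turn each $P_i$ into $Q_i$ by repeatedly swapping two adjacent alternatives that $Q_i$ orders the other way, and apply Lemma~\ref{lem:swap} to each swap. This gives the sequence. Parts (a) and (b) follow at once, and (c) is (b) with $T=F(P)$.
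\end{proof}

We also obtain as much of the Pareto property as the range permits.

\begin{lemma}\label{lem:pareto}
If $\set{x,z}$ is an edge and every voter ranks $z$ above $y$ in $P$, then $F(P)\neq\set{x,y}$.
\end{lemma}
\begin{proof}
Suppose $F(P)=\set{x,y}$, and let every ballot of $Q$ begin $x\,z\,y$. Corollary~\ref{cor:mono}(c), applied from $P$, gives $F(Q)=\set{x,y}$. Applied from a profile electing $\set{x,z}$, it gives $F(Q)=\set{x,z}$, a contradiction.
\end{proof}

\section{The range of an irreducible election}

We need just one fact about the range, and it is our only use of irreducibility.

\begin{lemma}\label{lem:triangle}
If $F$ is irreducible, then every edge lies in a triangle.
\end{lemma}
\begin{proof}
Suppose that $\set{a,b}$ is an edge and that $a$ and $b$ have no common neighbour. Let $B$ be the set of neighbours of $a$, and let $C=A\setminus B$.

Take any edge $F(P)$, and form $Q$ by moving $a$ to the top of every ballot of $P$. Corollary~\ref{cor:mono}(a), applied from a profile electing $\set{a,b}$, gives $a\in F(Q)$. Part (b), applied from $P$, gives $F(Q)\subseteq F(P)\cup\set{a}$. Thus $F(P)$ contains a neighbour of $a$. In the same way it contains a neighbour of $b$, which must lie in $C$. So every edge has one member in $B$ and one in $C$.

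It follows that each replacement in Corollary~\ref{cor:mono} takes place within $B$ or within $C$. If two profiles agree on $B$, no member of $B$ overtakes another, so they elect the same member of $B$. The same goes for $C$, and hence $F$ is reducible.
\end{proof}

\section{Irreducible elections and forcing coalitions}

\begin{definition}
A coalition $S\subseteq V$ \emph{forces} an edge $W$ if $F(P)=W$ whenever every voter in $S$ puts the members of $W$ in the top two places, in either order.
\end{definition}

By Corollary~\ref{cor:mono}(c), $V$ forces every edge. Disjoint coalitions cannot force different edges, since both could do so at the same profile. On a triangle, the outcome at one profile is enough to exhibit a forcing coalition.

\begin{lemma}\label{lem:force}
Let $a,b,c$ form a triangle, and let $F(P)=\set{a,b}$. Then the coalition $S$ of voters who rank $a$ above $c$ in $P$ forces $\set{a,b}$.
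\end{lemma}
\begin{proof}
Let $X$ list the remaining alternatives, if any, in a fixed order. We show that $\set{a,b}$ is elected at each of the following profiles.
\[
\begin{array}{c|c|c|c}
 & Q^1 & Q^2 & Q^3\\ \hline
S & b\;a\;c\;X & b\;a\;c\;X & b\;a\;c\;X\\
V\setminus S & b\;c\;a\;X & b\;c\;X\;a & c\;X\;b\;a
\end{array}
\]
In all three, every voter ranks $c$ above every $x\in X$. Since $\set{a,c}$ and $\set{b,c}$ are edges, Lemma~\ref{lem:pareto} rules out the outcomes $\set{a,x}$ and $\set{b,x}$. Now apply Corollary~\ref{cor:mono} three times.
\begin{enumerate}
\item From $P$ to $Q^1$ no loser overtakes a winner, by the choice of $S$. So $F(Q^1)=\set{a,b}$.
\item From $Q^1$ to $Q^2$ nothing overtakes $b$, and $c$ overtakes nothing. Thus $b$ still wins and $c$ still loses. So $F(Q^2)=\set{a,b}$.
\item From $Q^2$ to $Q^3$ nothing overtakes $a$, so $a$ still wins. Every voter ranks $b$ above $a$ and $\set{b,c}$ is an edge, so Lemma~\ref{lem:pareto} rules out $\set{a,c}$. So $F(Q^3)=\set{a,b}$.
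\end{enumerate}
Finally, let $R$ be any profile in which the voters of $S$ put $a$ and $b$ in the top two places. The other voters already have $a$ and $b$ in the bottom two places in $Q^3$, so no loser overtakes a winner from $Q^3$ to $R$. Hence $F(R)=\set{a,b}$.
\end{proof}

One more profile now gives the main result.

\begin{theorem}[\citealp{IW2016}]\label{thm:main}
Every irreducible consular election rule satisfying SPO and SPP has a range dictator.
\end{theorem}
\begin{proof}
Let $\set{a,b}$ be any edge. By Lemma~\ref{lem:triangle} it lies in a triangle $a,b,c$; let $X$ list the remaining alternatives. Take a minimal coalition $S$ that forces $\set{b,c}$. It is nonempty, because it must meet $V$, which forces $\set{a,b}$. Choose $d\in S$ and consider the profile
\[
\begin{array}{c|c}
\set{d} & a\;b\;c\;X\\
S\setminus\set{d} & b\;c\;a\;X\\
V\setminus S & c\;a\;b\;X
\end{array}
\]
in which either of the last two groups may be empty. By Corollary~\ref{cor:mono}(b), applied from a profile electing $\set{a,b}$, the outcome lies inside $\set{a,b,c}$. We apply Lemma~\ref{lem:force} to each possibility.
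\begin{enumerate}
\item If the outcome is $\set{c,a}$, it is forced by the voters who rank $c$ above $b$, namely $V\setminus S$. This is impossible, as $S$ forces $\set{b,c}$.
\item If the outcome is $\set{b,c}$, it is forced by the voters who rank $b$ above $a$, namely $S\setminus\set{d}$. This contradicts the minimality of $S$.
\item So the outcome is $\set{a,b}$, and it is forced by the voters who rank $a$ above $c$, namely $d$ alone.
\end{enumerate}

Thus every edge is forced by a single voter. Different voters cannot force different edges, so one voter $d$ forces them all. At any profile $P$, this voter can obtain any edge $W$ by changing ballot. By SPO and SPP, $F(P)\succeq_d^O W$ and $F(P)\succeq_d^P W$.
\end{proof}

\section{Summary}

For a consular election rule satisfying SPO and SPP, the argument comes down to two cases:
\begin{itemize}
\item If some edge lies in no triangle, the neighbours of one of its endpoints form one pool of candidates, the other alternatives form a second, and the rule is reducible.
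\item If every edge lies in a triangle, each edge is forced by a single voter. This is the same voter for all edges, and is a range dictator.
\end{itemize}

\subsection{Discussion}

Before its last line, the proof uses strategy-proofness only through inequality \eqref{eq:count}. That inequality holds because the best and worst members of a pair determine how many of its members lie in any top segment. With three or more seats they no longer do, and the range is no longer a graph. The question of Ianovski and Wilson about larger committees is therefore not answered here.

\end{document}
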